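\documentclass[11pt,letterpaper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[title]{appendix}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\setlist[enumerate,1]{label=(\alph*)}
\setlist[enumerate,2]{label=(\roman*)}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\LR}{\succsim_{LR}}

\title{\scshape When does information correct misperception?\\ Exact conditions in statistical discrimination}
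\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Escud\'e, Onuchic, Sinander and Valenzuela-Stookey split the effect of new information on pay into an instrumental and a perception-correcting component, and sign the latter when signals have monotone likelihood ratios. We drop this assumption. For arbitrary signals, we compute the exact worst-case factor by which new information multiplies the underpayment of a cohort of initially indistinguishable workers. The cohort's perception-correcting component has the expected sign for all ordered priors and monotone firms if and only if one explicit inequality holds for each triple of skill types. For the average across cohorts, we give an exact linear criterion at given priors, and prove that the prior-free question is coNP-hard. We also show that Lehmann's order can replace Blackwell's in signing the total effect at supermodular firms, which answers a question of Kartik, Lee and Suen.
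\end{abstract}

\section{Introduction}\label{sec:intro}

Employers who underestimate a population will underpay its members. A natural remedy is to give employers more information about individuals, so that their prior beliefs count for less. This paper asks which kinds of information can be relied upon to work.

The benchmark is the main theorem of Escud\'e, Onuchic, Sinander and Valenzuela-Stookey (2026), henceforth EOSV. They write the effect of extra information on average pay as the sum of a non-negative \emph{instrumental} term, due to better task assignment, and a \emph{perception-correcting} term. The second term is non-negative for an under-perceived population and non-positive for an over-perceived one, provided that the new signal structure has the monotone likelihood ratio (MLR) property.

MLR requires that all possible r\'esum\'es can be ranked on a single scale, and this fails in very simple settings. Suppose that there are low, middle and high skill types, and two conditionally independent tests. The three types pass the basic test with probabilities $(1/4,3/4,3/4)$, and the advanced test with probabilities $(1/4,1/4,3/4)$. Each test is MLR, but the pair is not: passing only the basic test, rather than only the advanced one, points to the middle type. Does disclosing both results help an under-perceived population? The answer turns out to depend on what employers knew before. If they knew nothing, or knew the result of one test, then disclosure always helps. If they knew the number of tests passed, then disclosure can multiply the underpayment of workers with one pass by any factor short of $25/9$.

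Our main result (Theorem~\ref{th:main}) delivers such answers for all signal structures. Call the workers who share an old signal a \emph{cohort}, and let $\kappa(\cdot|\theta)$ be the distribution of the new signal among the cohort's type-$\theta$ members. Holding task assignment fixed, the worst-case ratio of the cohort's new underpayment to its old underpayment is exactly
\[
\rho=\max_{i\le j\le k,\ i<k}\ \sum_{s'}\frac{\kappa(s'|i)\,\kappa(s'|k)}{\kappa(s'|j)} ,
\]
where $i,j,k$ are skill types. The cohort's perception-correcting term therefore has the expected sign, whatever the ordered priors and the monotone technology, if and only if $\rho\le1$. This condition covers MLR signals, batteries of tests, affiliated scores and random verification. MLR itself is exactly what is needed for the sign to survive \emph{every} choice of the old information.

The population average can have the expected sign even when some cohort's term does not. We characterize this by a system of linear inequalities at given priors. One might hope for a prior-free test as simple as $\rho\le1$, but we prove that no polynomial-time test exists unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{th:hard}). Finally, we relax the assumption that the old signal is a garbling of the new one. For MLR signals and supermodular firms, greater accuracy in the sense of Lehmann (1988) is enough for an under-perceived population to gain (Theorem~\ref{th:lehmann}).

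\subsection{Related literature}

The model and the decomposition are those of EOSV, who build on Chambers and Echenique (2021) and the tradition of Phelps (1972) and Aigner and Cain (1977). The single-task case of EOSV's sign result is the ``information validates the prior'' theorem of Kartik, Lee and Suen (2021), henceforth KLS. Both papers assume MLR and Blackwell dominance, and both show by example that MLR cannot simply be deleted. Neither gives a necessary and sufficient condition, or bounds the failure. KLS observe that correction never overshoots, which is the upper bound in Theorem~\ref{th:main}(a). They leave open whether a less restrictive comparison of experiments would suffice, and Theorem~\ref{th:lehmann} shows that one does. Related inequalities for posteriors appear in Francetich and Kreps (2014) and Hart and Rinott (2020).

Each sum in the definition of $\rho$ is, for full-support signals, one plus the \emph{$\chi^2$-codivergence} studied by Derumigny and Schmidt-Hieber (2023), who interpret it as an inner product between distributions. Its role in signing the effect of information is, to our knowledge, new. The monotone comparison of signals used in section~\ref{sec:lehmann} comes from Lehmann (1988), Quah and Strulovici (2009) and Athey and Levin (2018).

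\subsection{Roadmap}

Section~\ref{sec:model} sets out the model, and section~\ref{sec:sign} contains the main theorem. Section~\ref{sec:agg} treats offsetting across cohorts, section~\ref{sec:lehmann} goes beyond garbling, and section~\ref{sec:disc} draws conclusions for pay gaps. Proofs are collected in the appendix.

\section{Model}\label{sec:model}

Skill types form a finite set $\Theta\subset\R$ with $|\Theta|\ge2$. A \emph{task} is a vector $a\in\R^\Theta$ listing each type's output, and a \emph{firm} is a non-empty finite set $A$ of tasks. The firm is \emph{monotone} if all of its tasks are strictly increasing. Elsewhere, ``increasing'' is meant weakly.

The true skill distribution is $p$, and firms' perception of it is $q$. Both have full support. Write $L\coloneqq p/q$. The population is \emph{under-perceived} ($p\LR q$) if $L$ is increasing, and \emph{over-perceived} ($q\LR p$) if $L$ is decreasing.

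A \emph{signal structure} $\pi$ gives each type $\theta$ a distribution $\pi(\cdot|\theta)$ on a finite set $S$, with each signal possible for some type. It is \emph{MLR} if $S$ can be totally ordered so that $\pi(s|\theta)\pi(t|\theta')\ge\pi(s|\theta')\pi(t|\theta)$ whenever $t>s$ and $\theta'>\theta$. Let $q_s$ and $p_s$ be the posteriors after signal $s$ under the priors $q$ and $p$. A worker with signal $s$ is assigned a task $\ha_s\in A$ that maximizes $q_s\cdot a$, and she earns $q_s\cdot\ha_s$. Statements about ``every firm'' cover every way of breaking ties. Average pay is
\[
W_A(p,q,\pi)\coloneqq\sum_{\theta\in\Theta}\sum_{s\in S}p(\theta)\pi(s|\theta)\,q_s\cdot\ha_s .
\]

Except in section~\ref{sec:lehmann}, the old structure $\pi$ is a garbling of a new structure $\pi'$ with signal set $S'$, which we regard as disjoint from $S$. That is, $\pi(s|\theta)=\sum_{s'}g(s|s')\pi'(s'|\theta)$ for a fixed stochastic kernel $g$. For $r\in\{p,q\}$, let $\mu_r(\theta,s,s')\coloneqq r(\theta)\pi'(s'|\theta)g(s|s')$, with the usual notation for marginals and conditionals. \emph{Cohort} $s$ consists of the workers whose old signal is $s$. Its perception-correcting and instrumental components are
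\begin{align*}
\cC_s&\coloneqq\sum_{s'\in S'}\bigl[\mu_p(s'|s)-\mu_q(s'|s)\bigr]\,q_{s'}\cdot\ha_s ,&
\cI_s&\coloneqq\sum_{s'\in S'}\mu_p(s'|s)\,q_{s'}\cdot(\ha_{s'}-\ha_s).
\end{align*}
Since $\sum_{s'}\mu_q(s'|s)q_{s'}=q_s$, the cohort's average pay changes by $\cC_s+\cI_s$. Since $\ha_{s'}$ is optimal at $q_{s'}$, we have $\cI_s\ge0$. EOSV's two components are the averages $\cC\coloneqq\sum_s\mu_p(s)\cC_s$ and $\cI\coloneqq\sum_s\mu_p(s)\cI_s$, so that
\[
W_A(p,q,\pi')-W_A(p,q,\pi)=\cC+\cI .
\]
Their Theorem~1 consists of this identity, the inequality $\cI\ge0$, and the following assertion: if $\pi'$ is MLR and $A$ is monotone, then $\cC\ge0$ under under-perception and $\cC\le0$ under over-perception.

\subsection{A preliminary result}

The \emph{underpayment} of cohort $s$ is its true average output minus its average pay. With the assignment held at $\ha_s$, its values before and after the new information arrives are
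\[
\cM_s\coloneqq(p_s-q_s)\cdot\ha_s
\qquad\text{and}\qquad
\cM'_s\coloneqq\sum_{s'\in S'}\mu_p(s'|s)\,(p_{s'}-q_{s'})\cdot\ha_s .
\]

\begin{lemma}\label{le:cov}
For every cohort $s$, we have $\cC_s=\cM_s-\cM'_s$, and
\[
\cM_s=\frac{\Cov_{q_s}(L,\ha_s)}{q_s\cdot L},\qquad
\cM'_s=\frac{\sum_{s'}\mu_q(s'|s)\Cov_{q_{s'}}(L,\ha_s)}{q_s\cdot L},\qquad
q_s\cdot L=\frac{\mu_p(s)}{\mu_q(s)} .
\]
\end{lemma}

Increasing functions of $\theta$ have non-negative covariance. At a monotone firm, $\cM_s$ and $\cM'_s$ are therefore non-negative under under-perception and non-positive under over-perception. What must be determined is which of them is larger.

\section{Signing the perception-correcting component}\label{sec:sign}

The types present in cohort $s$ are $\Theta_s\coloneqq\{\theta:\pi(s|\theta)>0\}$. What firms newly learn about this cohort is described by
\[
\kappa_s(s'|\theta)\coloneqq\frac{g(s|s')\pi'(s'|\theta)}{\pi(s|\theta)}\qquad\text{for $\theta\in\Theta_s$ and $s'\in S'$.}
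\]

\begin{definition}\label{def:rho}
For $i,j,k\in\Theta_s$, let
\[
\rho_s(i,j,k)\coloneqq\sum_{s'\in S'}\frac{\kappa_s(s'|i)\,\kappa_s(s'|k)}{\kappa_s(s'|j)},
\]
where $0/0=0$ and $x/0=\infty$ for $x>0$. The \emph{amplification factor} $\rho_s$ is the maximum of $\rho_s(i,j,k)$ over $i\le j\le k$ with $i<k$. (If $|\Theta_s|=1$, set $\rho_s=0$.) We say that $\kappa_s$ satisfies the \emph{triple inequalities} if $\rho_s(i,j,k)\le1$ whenever $i<j<k$.
\end{definition}

The sums with $j\in\{i,k\}$ never exceed one, so the triple inequalities are equivalent to $\rho_s\le1$. Neither the priors nor the firm enter this definition.

\begin{theorem}\label{th:main}
Fix any signal structure $\pi'$, garbling kernel $g$ and cohort $s$.
\begin{enumerate}
\item Suppose that $\rho_s<\infty$ and that the firm is monotone. If the population is under-perceived, then
\[
(1-\rho_s)\,\cM_s\ \le\ \cC_s\ \le\ \cM_s .
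\]
If it is over-perceived, then both inequalities are reversed.
\item The constant is optimal. If $|\Theta_s|\ge2$, then $\rho_s\in[0,\infty]$ equals the supremum of $\cM'_s/\cM_s$ over single-task monotone firms and under-perceived populations with $\cM_s\ne0$. The same is true with ``over-perceived'' in place of ``under-perceived.''
\item The following are equivalent:
\begin{enumerate}
\item $\kappa_s$ satisfies the triple inequalities;
\item $\cC_s\ge0$ for every monotone firm and under-perceived population;
\item $\cC_s\le0$ for every monotone firm and over-perceived population;
\item $\cC_s+\cI_s\ge0$ for every monotone firm and under-perceived population.
\end{enumerate}
\end{enumerate}
\end{theorem}

To interpret the triple inequalities, suppose that $\kappa_s$ has full support. Then $\rho_s(i,j,k)-1$ is the covariance, among type-$j$ workers, between the likelihood ratio in favor of the lower type $i$ and the likelihood ratio in favor of the higher type $k$. The inequalities say that evidence of being worse than $j$ must not be positively correlated with evidence of being better. If it is, then talented workers whom firms failed to anticipate tend to produce signals that firms read as signs of incompetence.

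The proof reduces arbitrary tasks and misperceptions to step functions. It then uses convexity to show that the worst perceptions are nearly concentrated on a single type. This is why finitely many inequalities suffice.

\begin{example}\label{ex:tests}
Return to the two tests in the introduction. Each test has just one triple sum with $i<j<k$, and it equals one. Such sums multiply across conditionally independent tests. Hence the triple inequalities hold when firms go from no information, or from one test, to both tests.

Now let the old signal be the number of passes. In the cohort with one pass, the three types passed the basic test with probabilities $(1/2,9/10,1/2)$, so
\[
\rho_s=\frac{(1/2)^2}{9/10}+\frac{(1/2)^2}{1/10}=\frac{25}{9}.
\]
Nothing is learned about the other two cohorts. Disclosing the breakdown of a total score can therefore lower the average pay of an under-perceived population.
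\end{example}

\begin{example}\label{ex:noise}
Let there be $n\ge3$ types and no old information, and fix $\lambda\in(0,1)$. If skill is revealed with probability $\lambda$ and the signal is otherwise blank, then $\rho_s=1-\lambda$. This signal is not MLR, yet it always removes at least a fraction $\lambda$ of underpayment. If the blank is replaced by a uniformly drawn type, indistinguishable from a true report, then
\[
\rho_s=1+\frac{\lambda^2}{\lambda+(1-\lambda)/n},
\]
which tends to $2$ as $\lambda\to1$. A test with rare but indiscriminate errors can nearly double underpayment.
\end{example}

\subsection{Signing the total impact}

Let $\rho\coloneqq\max_s\rho_s$ and $\cM\coloneqq\sum_s\mu_p(s)\cM_s$. Averaging Theorem~\ref{th:main}(a) over cohorts gives the following.

\begin{corollary}\label{cor:total}
Suppose that $\rho<\infty$ and that $A$ is monotone. For an under-perceived population,
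\[
W_A(p,q,\pi')-W_A(p,q,\pi)\ \ge\ \cC\ \ge\ (1-\rho)\,\cM .
\]
For an over-perceived population, $\cC\le(1-\rho)\cM$. In particular, all the conclusions of EOSV's Theorem~1 hold if every cohort satisfies the triple inequalities.
\end{corollary}

\subsection{The role of the MLR assumption}

Call $(\pi',g)$ \emph{corrective} if $\cC\ge0$ for every monotone firm and every under-perceived population. By Lemma~\ref{le:cov}, $\cC$ is linear in $L$ and vanishes when $L$ is constant. So it is equivalent to require $\cC\le0$ for every monotone firm and over-perceived population. In this language, EOSV prove that MLR implies correctiveness.

Recall that a function $f\ge0$ on a lattice is \emph{log-supermodular} if $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$ for all $x,y$.

\begin{proposition}\label{prop:mlr}
\leavevmode
\begin{enumerate}
\item Let $S'$ be a sublattice of $\R^d$. If $\pi'$ is log-supermodular on $\Theta\times S'$ and each $g(s|\cdot)$ is log-supermodular on $S'$, then every cohort satisfies the triple inequalities.
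\item Let $\kappa$ be a signal structure. Adding $\kappa$ as a conditionally independent test is corrective for every old structure $\pi$ if and only if $\kappa$ satisfies the triple inequalities on $\Theta$.
\item $(\pi',g)$ is corrective for every garbling kernel $g$ if and only if $\pi'$ is MLR.
\end{enumerate}
\end{proposition}

For $d=1$, the hypothesis of part~(a) is just that $\pi'$ is MLR, so EOSV's theorem is a special case. For $d>1$, it covers any vector of scores affiliated with skill, such as a battery of conditionally independent MLR tests. The old information may be obtained by deleting scores, or by garbling each score independently and arbitrarily. Parts~(b) and~(c) are exact statements about the population average. They identify the weakest assumption on the added information, and the weakest assumption on the final information.

\subsection{The size of reversals}

When $\rho$ is large or infinite, the damage is still limited by the size of the misperception. Let $R\coloneqq\max L/\min L$ and $\osc(A)\coloneqq\max_{a\in A}(\max a-\min a)$, and define
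\[
\Lambda(R)\coloneqq\max_{h\in[0,1]}\frac{(R-1)\,h\,(1-\sqrt h)^2}{1+(R-1)h}.
\]

\begin{proposition}\label{prop:loss}
For any $\pi'$ and $g$, any monotone firm $A$ and any under-perceived population, $\cC\ge-\Lambda(R)\osc(A)$. For every $R$, the constant $\Lambda(R)$ is best possible, already with three types and one task.
\end{proposition}

We have $\Lambda(R)\le(R-1)/16$, while $\Lambda(R)\to1$ as $R\to\infty$. Thus information can cost a severely under-perceived population almost the entire output difference between the best and the worst type.

\section{When can gains offset losses across cohorts?}\label{sec:agg}

Firms cannot attach tasks to cohorts at will, since each assignment must be optimal. A gain in one cohort may therefore be bound to outweigh a loss in another. At given priors, this can be characterized by the duality familiar from cyclical monotonicity (Rochet, 1987). Let
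\[
d_s\coloneqq\sum_{s'\in S'}\mu_p(s,s')\,(q_{s'}-q_s)\in\R^\Theta
\]
be the drift of firms' beliefs about cohort $s$, weighted by the cohort's size.

\begin{proposition}\label{prop:lp}
Fix any $p$, $q$, $\pi'$ and $g$. Then $\cC\ge0$ for every monotone firm if and only if there are numbers $\lambda_{st}\ge0$, for $s,t\in S$, such that for every $s\in S$,
\[
\sum_t\lambda_{st}=\sum_t\lambda_{ts}
\quad\text{and}\quad
\sum_{\theta\ge\theta^*}\Bigl[d_s+\sum_t\lambda_{st}(q_t-q_s)\Bigr](\theta)\ge0\quad\text{for all $\theta^*\in\Theta$.}
\]
\end{proposition}

The priors and the signals are unrestricted here, and the criterion is a linear program. Taking $\lambda=0$ corresponds to signing each cohort separately. For a single cohort, Theorem~\ref{th:main} eliminated the priors. Across cohorts, this cannot be done efficiently unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{th:hard}
Given $\Theta$ and rational $\pi'$ and $g$, it is coNP-hard to decide each of the following:
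\begin{enumerate}
\item whether $(\pi',g)$ is corrective;
\item whether $W_A(p,q,\pi')\ge W_A(p,q,\pi)$ for all monotone $A$ and all $p\LR q$;
\item whether the same inequality holds for all single-task monotone $A$ and all $p\LR q$.
\end{enumerate}
\end{theorem}

The proof encodes a graph in the signals, so that one cohort violates the triple inequalities and the others gain from information. The gains always cover the loss exactly when the graph has no large clique. In particular, the triple inequalities are not necessary for correctiveness of a given pair $(\pi',g)$.

\section{Beyond garbling}\label{sec:lehmann}

We now drop the assumption that $\pi$ is a garbling of $\pi'$, and study the total effect on pay. At a single-task firm, that effect is entirely a matter of correcting perceptions.

Label the signals of an MLR structure $1,2,\dots$ in increasing order. Let $F(\cdot|\theta)$ be the continuous CDF of the signal minus an independent uniform draw from $[0,1]$. For MLR structures $\pi$ and $\pi'$, say that $\pi'$ is \emph{more accurate} (Lehmann, 1988) if there is a function $T(x,\theta)$, increasing in $\theta$, such that $F'(T(x,\theta)|\theta)=F(x|\theta)$ for all $x$ and $\theta$. Among full-support MLR structures, this comparison is weaker than Blackwell's, and strictly so with three or more types. Call a firm \emph{supermodular} if its tasks can be listed as $a_1,\dots,a_K$ with each $a_{l+1}-a_l$ increasing. Every single-task firm is supermodular.

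\begin{theorem}\label{th:lehmann}
Let $\pi'$ be MLR and $\pi$ arbitrary. Fix a perception $q$ and a monotone firm $A$.
\begin{enumerate}
\item Suppose that $W_B(q,q,\pi')\ge W_B(q,q,\pi)$ for every firm of the form $B=A\cup\{c\}$ or $B=\{a,c\}$, where $c$ is a constant task and $a$ is an increasing task. Then
\[
W_A(p,q,\pi')\ge W_A(p,q,\pi)\qquad\text{whenever $p\LR q$.}
\]
If $A$ has a single task, then the reverse inequality holds whenever $q\LR p$.
\item The hypothesis of part~(a) holds if $\pi$ is MLR, $\pi'$ is more accurate than $\pi$, and $A$ is supermodular.
\end{enumerate}
\end{theorem}

Part~(a) transfers comparisons made under accurate perceptions to all under-perceived populations. By Blackwell's (1953) theorem, its hypothesis holds for every $A$ when $\pi$ is a garbling of $\pi'$, which recovers EOSV's Corollary~1. Taking the single task $a(\theta)=\theta$ in parts~(a) and~(b) shows that, with finitely many signals, KLS's theorem remains true under Lehmann's order.

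\section{Implications for statistical discrimination}\label{sec:disc}

Consider populations $I$ and $J$ with a common skill distribution $p$, perceptions $q_I,q_J$ and signal structures $\pi_I,\pi_J$. The pay gap is $G\coloneqq W_A(p,q_I,\pi_I)-W_A(p,q_J,\pi_J)$.

\begin{corollary}\label{cor:disc}
Suppose that $A$ is monotone, $q_I\LR q_J$ and $p\LR q_J$.
\begin{enumerate}
\item If $\pi_J$ is a garbling of $\pi_I$, then $G\ge-\Lambda(R)\osc(A)$, and $G\ge(1-\rho)\cM$ if $\rho<\infty$. Here $R$, $\rho$ and $\cM$ refer to perception $q_J$ and the change from $\pi_J$ to $\pi_I$.
\item If both structures are MLR, $\pi_I$ is more accurate than $\pi_J$, and $A$ is supermodular, then $G\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
EOSV's Lemma~1(a) states that $W_A(p,q',\pi)\ge W_A(p,q,\pi)$ for every $\pi$ and monotone $A$ whenever $q'\LR q$. Hence $G\ge W_A(p,q_J,\pi_I)-W_A(p,q_J,\pi_J)$. Now apply Proposition~\ref{prop:loss}, Corollary~\ref{cor:total} and Theorem~\ref{th:lehmann}.
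\end{proof}

Part~(a) extends EOSV's prediction that $G\ge0$ from MLR signals to all cases with $\rho\le1$, and bounds the reversal in the remaining cases.

\section{Concluding thoughts}

Whether a disclosure can hurt an under-perceived cohort can be read off the signal probabilities, with no knowledge of priors or technology. The same is true of the worst proportional harm. For the population average, an exact and efficiently checkable answer is available at given priors, but not across all priors unless $\mathrm{P}=\mathrm{NP}$. Our hardness proof uses non-MLR signals. We have not determined the weakest comparison of two MLR structures under which KLS's conclusion holds; Lehmann's order is shown only to be sufficient.

\begin{appendices}

\section{Proof of Lemma~\ref{le:cov}}

Since $\sum_{s'}\mu_r(s'|s)r_{s'}=r_s$ for $r\in\{p,q\}$,
\[
\cM_s-\cM'_s=\Bigl(\sum_{s'}\mu_p(s'|s)q_{s'}-q_s\Bigr)\cdot\ha_s=\cC_s .
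\]
Next, $\mu_p(\theta,s,s')=L(\theta)\mu_q(\theta,s,s')$. Hence $\mu_p(s)=\mu_q(s)\,q_s\cdot L$ and $\mu_p(s)p_s(\theta)=\mu_q(s)q_s(\theta)L(\theta)$, so for any task $a$,
\[
\mu_p(s)(p_s-q_s)\cdot a=\mu_q(s)\Cov_{q_s}(L,a).
\]
In the same way, $\mu_p(s,s')(p_{s'}-q_{s'})\cdot a=\mu_q(s,s')\Cov_{q_{s'}}(L,a)$. Set $a=\ha_s$, sum the last identity over $s'$, and divide both identities by $\mu_p(s)$. \qed

\section{Proof of Theorem~\ref{th:main}}

If $|\Theta_s|=1$, then $\cC_s=\cM_s=0$ and there is nothing to prove, so assume that $|\Theta_s|\ge2$. Write $r\coloneqq q_s$ and $\kappa_\theta\coloneqq\kappa_s(\cdot|\theta)$. The belief $r$ has support $\Theta_s$, and $q_{s'}$ is supported in $\Theta_s$ whenever $\mu_q(s'|s)>0$. We work on $\Theta_s$ throughout.

Let $U,V$ be non-empty proper upper sets. They are nested, so for any belief $b$,
\begin{equation}\label{eq:step}
\Cov_b(\one_U,\one_V)=b(D)\,b(H),\qquad\text{where $D\coloneqq(U\cup V)^c$ and $H\coloneqq U\cap V$.}
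\end{equation}
Here $D$ is a lower set, $H$ is an upper set, and they are non-empty and disjoint. Let $N$ be the set of types between them. Define the mixtures $x_D\coloneqq\sum_{i\in D}r(i)\kappa_i/r(D)$ and $x_H\coloneqq\sum_{k\in H}r(k)\kappa_k/r(H)$, and let $T\coloneqq\{t\in S':x_D(t)x_H(t)>0\}$. By Bayes's rule,
\begin{equation}\label{eq:gamma}
\sum_{s'}\mu_q(s'|s)\,q_{s'}(D)\,q_{s'}(H)=r(D)\,r(H)\,\Gamma,
\qquad
\Gamma\coloneqq\sum_{t\in T}\frac{x_D(t)\,x_H(t)}{\sum_\theta r(\theta)\kappa_\theta(t)} .
\end{equation}

For part~(a), we first show that $\Gamma\le\rho_s$. Finiteness of $\rho_s$ implies that
\begin{equation}\label{eq:interval}
\kappa_j(t)>0\quad\text{whenever $i\le j\le k$ and $\kappa_i(t)\kappa_k(t)>0$.}
\end{equation}
In particular, $\kappa_j>0$ on $T$ for each $j\in N$. The denominator in $\Gamma$ equals $r(D)x_D+\sum_{j\in N}r(j)\kappa_j+r(H)x_H$, a convex combination of terms that are positive on $T$. By convexity of $z\mapsto1/z$,
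\[
\Gamma\le r(D)\sum_{t\in T}x_H(t)+\sum_{j\in N}r(j)\sum_{t\in T}\frac{x_D(t)x_H(t)}{\kappa_j(t)}+r(H)\sum_{t\in T}x_D(t).
\]
It suffices to bound each of these sums over $T$ by $\rho_s$. For $j\in N$, the middle sum is a weighted average of the numbers $\rho_s(i,j,k)$ with $i\in D$ and $k\in H$. For the first sum, let $i^*\coloneqq\max D$ and fix $k\in H$. If $t\in T$ and $\kappa_k(t)>0$, then $\kappa_{i^*}(t)>0$ by \eqref{eq:interval}. Therefore
\[
\sum_{t\in T}\kappa_k(t)\le\sum_{t:\,\kappa_{i^*}(t)>0}\kappa_k(t)=\rho_s(i^*,i^*,k)\le\rho_s ,
\]
and we may average over $k\in H$. Symmetrically, with $k^*\coloneqq\min H$, we have $\sum_{t\in T}\kappa_i(t)\le\rho_s(i,k^*,k^*)$ for each $i\in D$, which bounds the last sum. Thus $\Gamma\le\rho_s$.

Every increasing function is a constant plus a non-negative combination of indicators of non-empty proper upper sets. By \eqref{eq:step}, \eqref{eq:gamma} and bilinearity, any increasing $f$ and $a$ therefore satisfy
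\[
0\le\sum_{s'}\mu_q(s'|s)\Cov_{q_{s'}}(f,a)\le\rho_s\Cov_r(f,a).
\]
Take $a=\ha_s$. Under under-perception, take $f=L$; then Lemma~\ref{le:cov} yields $0\le\cM'_s\le\rho_s\cM_s$. Under over-perception, take $f=-L$, which reverses both inequalities. Part~(a) follows since $\cC_s=\cM_s-\cM'_s$.

For part~(b), the supremum is at most $\rho_s$ by part~(a). For the converse, fix $i\le j\le k$ in $\Theta_s$ with $i<k$. For $\delta>0$, let $r(\theta)$ be proportional to $1$ at $j$, to $\delta$ on $\{i,k\}\setminus\{j\}$, and to $\delta^2$ on the rest of $\Theta_s$. Choose a full-support $q$ with $q_s=r$. Let $p$ be proportional to $q\,(1+\one_{\{\theta>i\}})$ for under-perception, or to $q\,(2-\one_{\{\theta>i\}})$ for over-perception. Let the firm's only task be $a(\theta)=\one_{\{\theta\ge k\}}+\eta\theta$, where $\eta>0$.

As $\eta\to0$, Lemma~\ref{le:cov} shows that $\cM'_s/\cM_s\to\Gamma$, computed with $D=\{\theta\le i\}$ and $H=\{\theta\ge k\}$. As $\delta\to0$, we have $x_D\to\kappa_i$, $x_H\to\kappa_k$ and $\sum_\theta r(\theta)\kappa_\theta\to\kappa_j$. Each term of $\Gamma$ with $\kappa_i(t)\kappa_k(t)>0$ thus converges to $\kappa_i(t)\kappa_k(t)/\kappa_j(t)\in(0,\infty]$, and the other terms are non-negative. Hence $\liminf_{\delta\to0}\Gamma\ge\rho_s(i,j,k)$.

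For part~(c), (i) implies (ii) and (iii) by part~(a), and (ii) implies (iv) because $\cI_s\ge0$. If (i) fails, then $\rho_s>1$. Part~(b) then supplies a single-task firm and an under-perceived population with $\cC_s<0=\cI_s$, and also a single-task firm and an over-perceived population with $\cC_s>0$. So (ii), (iii) and (iv) all fail. \qed

\section{Proof of Proposition~\ref{prop:mlr}}

For part~(a), we use the inequality of Fortuin, Kasteleyn and Ginibre (1971): under a log-supermodular probability distribution on a finite distributive lattice, any two increasing functions have non-negative covariance.

Fix $s$ and $i<j<k$ in $\Theta_s$. The function $(\theta,t)\mapsto\kappa_\theta(t)\coloneqq\kappa_s(t|\theta)$ is log-supermodular on $\Theta_s\times S'$, so its support is a sublattice. The support $Z$ of $\kappa_j$ is thus a non-empty sublattice of $\R^d$, hence distributive. If $\kappa_i(t)\kappa_k(t)>0$, then $t\in Z$, because for any $u\in Z$,
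\[
(j,t)=\bigl[(i,t)\vee(j,u)\bigr]\wedge(k,t).
\]
On $Z$, log-supermodularity makes $\kappa_k/\kappa_j$ increasing and $\kappa_i/\kappa_j$ decreasing. Applying the FKG inequality under $\kappa_j$ gives
\[
\rho_s(i,j,k)=\sum_{t\in Z}\kappa_j(t)\frac{\kappa_i(t)}{\kappa_j(t)}\frac{\kappa_k(t)}{\kappa_j(t)}\le\Bigl(\sum_{t\in Z}\kappa_i(t)\Bigr)\Bigl(\sum_{t\in Z}\kappa_k(t)\Bigr)\le1 .
\]

For part~(b), the new structure is $\pi'(s,t|\theta)=\pi(s|\theta)\kappa(t|\theta)$, and $g$ deletes $t$. Each $\kappa_s$ is the restriction of $\kappa$ to $\Theta_s$, so sufficiency follows from Corollary~\ref{cor:total}. For necessity, let $\pi$ have a single signal and apply Theorem~\ref{th:main}(c).

For part~(c), sufficiency follows from part~(a) with $d=1$ and Corollary~\ref{cor:total}. For necessity, let $g$ merge two signals $u,v\in S'$ into one cohort $s$ and keep all other signals separate. The other cohorts contribute nothing to $\cC$, so $\kappa_s$ satisfies the triple inequalities by Theorem~\ref{th:main}(c). Write $f_\theta\coloneqq\kappa_s(u|\theta)$, and fix $i<j<k$ in $\Theta_s$. If $0<f_j<1$, then
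\[
\rho_s(i,j,k)=1+\frac{(f_i-f_j)(f_k-f_j)}{f_j(1-f_j)},
\]
so $(f_i-f_j)(f_k-f_j)\le0$. If $f_j\in\{0,1\}$, then the same product is zero because $\rho_s(i,j,k)$ is finite. So $f_j$ always lies between $f_i$ and $f_k$, which means that $f$ is monotone on $\Theta_s$.

Thus any two signals are comparable in the likelihood-ratio order. Fix a full-support prior. A signal that is higher in this order induces a first-order stochastically higher posterior. It therefore induces a strictly higher posterior mean, unless the two likelihood vectors are proportional. Ordering signals by posterior mean, with ties broken arbitrarily, shows that $\pi'$ is MLR. \qed

\section{Proof of Proposition~\ref{prop:loss}}

We prove the bound for each $\cC_s$. Let $r\coloneqq q_s$. By Lemma~\ref{le:cov}, $\cC_s=\Phi(L,\ha_s)/(r\cdot L)$, where
\[
\Phi(f,a)\coloneqq\Cov_r(f,a)-\sum_{s'}\mu_q(s'|s)\Cov_{q_{s'}}(f,a).
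\]
Rescale $L$ so that $1\le L\le R$, which does not affect this ratio. Then $L$ is a convex combination of functions $L_U\coloneqq1+(R-1)\one_U$ with $U$ an upper set. The task $\ha_s$ is a constant plus a non-negative combination of indicators $\one_V$ of upper sets, with total weight at most $\osc(A)$. It therefore suffices to show that $-\Phi(L_U,\one_V)\le\Lambda(R)\,r\cdot L_U$.

Define $D$ and $H$ as in \eqref{eq:step}, and put $d\coloneqq r(D)$ and $h\coloneqq r(H)$. If $dh=0$, then $\Phi(L_U,\one_V)=0$, so assume that $dh>0$. The function $\psi(x,y)\coloneqq xy/(x+y)$, with $\psi(0,0)\coloneqq0$, is concave on $\R_+^2$, and it is at least $xy$ when $x+y\le1$. By Jensen's inequality, $\sum_{s'}\mu_q(s'|s)q_{s'}(D)q_{s'}(H)\le\psi(d,h)$. Writing $z\coloneqq d+h$,
\begin{align*}
-\Phi(L_U,\one_V)&\le(R-1)\bigl[\psi(d,h)-dh\bigr]\\
&=(R-1)\,h\Bigl(1+h-z-\frac hz\Bigr)\le(R-1)\,h\,(1-\sqrt h)^2 .
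\end{align*}
Since $r\cdot L_U\ge1+(R-1)h$, the bound follows.

For sharpness, let $R>1$, and let $h\in(0,1)$ attain the maximum defining $\Lambda(R)$. Take three types, $q=(\sqrt h-h,\,1-\sqrt h,\,h)$, and $L$ proportional to $(1,1,R)$. Let $\pi$ have a single signal, and let $\pi'$ reveal only whether the type is the middle one.\footnote{This is the signal structure of EOSV's Example~4. They credit earlier appearances to Alonso and C\^amara (2016) and KLS.} For the task $(0,1,1)$, every inequality above is an equality. This task is a limit of strictly increasing tasks. \qed

\section{Proof of Proposition~\ref{prop:lp}}

We have $\cC=\sum_sd_s\cdot\ha_s$. A family $(a_s)_{s\in S}$ is an optimal assignment for some monotone firm if and only if each $a_s$ is strictly increasing and $q_t\cdot(a_t-a_s)\ge0$ for all $s,t$. (For ``if,'' take $A=\{a_s:s\in S\}$.) Adding $\eta\theta$ to every task preserves these inequalities. So $\cC\ge0$ for all monotone firms if and only if $\sum_sd_s\cdot a_s\ge0$ on the polyhedral cone of weakly increasing families that satisfy them.

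By Farkas's lemma, this holds if and only if
\[
d_s=\Bigl(\sum_t\lambda_{ts}\Bigr)q_s-\sum_t\lambda_{st}q_t+e_s\qquad\text{for all $s$,}
\]
for some $\lambda\ge0$ and some vectors $e_s$ in the dual of the cone of increasing vectors. That dual consists of the vectors with total mass zero and non-negative mass on every upper set. Since $d_s$ has total mass zero, summing over $\theta$ gives $\sum_t\lambda_{ts}=\sum_t\lambda_{st}$. The display then reads $e_s=d_s+\sum_t\lambda_{st}(q_t-q_s)$, which is the stated condition. \qed

\section{Proof of Theorem~\ref{th:hard}}

Property (a) implies (b), which implies (c). Take a graph on $M\coloneqq\{1,\dots,m\}$ with edge set $E\ne\emptyset$ and clique number $\omega$, and an integer $K\in M$. Deciding whether $\omega\le K$ is coNP-complete (Karp, 1972). We construct in polynomial time an instance that satisfies (a) if $\omega\le K$ and violates (c) if $\omega>K$.

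\paragraph{An analytic test for cliques.}
Motzkin and Straus (1965) proved that the maximum of $Q(y)\coloneqq2\sum_{\{i,j\}\in E}y_iy_j$ over $y\in\Delta(M)$ is $1-1/\omega$. Put $\varepsilon\coloneqq1/(200m^2)$, $\gamma\coloneqq1-1/K$ and $\phi(z)\coloneqq1/(1+\varepsilon z)$, and let
\[
\Psi(y)\coloneqq\sum_{\{i,j\}\in E}\bigl[\phi(y_i+y_j)+1-\phi(y_i)-\phi(y_j)\bigr].
\]
Each bracket equals $\int_0^{y_i}\!\int_0^{y_j}\phi''(u+v)\,dv\,du$, and $2\varepsilon^2(1-3\varepsilon)\le\phi''\le2\varepsilon^2$ on $[0,1]$. Hence $\varepsilon^2(1-3\varepsilon)Q\le\Psi\le\varepsilon^2Q$. Because $3\varepsilon<1/K^2$, we have $(1-3\varepsilon)K/(K+1)>\gamma$. It follows that
\begin{equation}\label{eq:clique}
\Psi(y)\le\varepsilon^2\gamma\ \text{ for all $y\in\Delta(M)$}\qquad\text{if and only if}\qquad\omega\le K .
\end{equation}

\paragraph{The instance.}
Let $n\coloneqq m+1$ and $\Theta\coloneqq\{0\}\cup M\cup\{n\}$. We describe signals by their likelihood vectors, written as (type $0$; types in $M$; type $n$). A signal is \emph{revealing} if its vector has just one non-zero entry. The kernel $g$ is deterministic and groups new signals into cohorts, so a cohort's vector is the sum of its signals' vectors. Let $N\coloneqq2|E|$.
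\begin{itemize}
\item For each edge and each of its endpoints $j$, there is a cohort $t$ with vector $x_t\coloneqq(\tfrac12;\ \one+\varepsilon\one_{\{j\}};\ 2)$. It consists of revealing signals. There are $N$ such cohorts.
\item There is a cohort $b$ with vector $x_b\coloneqq N\,(1;\ \one;\ 1)$. For each $e\in E\cup\{\emptyset\}$, it contains a signal
\[
z_e\coloneqq\beta_e\,\bigl(\varepsilon;\ \varepsilon^2(\one+\varepsilon\one_e);\ \varepsilon\bigr),
\]
where $\beta_e\coloneqq1$ for $e\in E$ and $\beta_\emptyset\coloneqq N+|E|-\varepsilon^2\gamma$. As $\sum_e\beta_e\le2N$, the remainder $x_b-\sum_ez_e$ is positive. It is split into revealing signals.
\end{itemize}
To obtain probabilities, multiply all vectors by a sufficiently small rational $\alpha>0$, and give each type's leftover probability to a revealing signal that forms its own cohort. These extra cohorts contribute nothing to $\cC$, and we ignore them.

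Combine Lemma~\ref{le:cov} with the identity $\Cov_r(f,a)=\sum_{i<k}r(i)r(k)[f(k)-f(i)][a(k)-a(i)]$. This gives
\begin{equation}\label{eq:pairs}
\cC/\alpha=\sum_s\sum_{i<k}q(i)q(k)\,[L(k)-L(i)]\,[\ha_s(k)-\ha_s(i)]\,\Delta_s(i,k),
\end{equation}
where
\[
\Delta_t(i,k)\coloneqq\frac{x_t(i)x_t(k)}{q\cdot x_t}
\qquad\text{and}\qquad
\Delta_b(i,k)\coloneqq N-\sum_e\frac{z_e(i)z_e(k)}{q\cdot z_e}.
\]
Let $\Delta\coloneqq\Delta_b(0,n)+\sum_t\Delta_t(0,n)$. At the boundary belief $q=(0;y;0)$, substitution gives $\Delta=\varepsilon^2\gamma-\Psi(y)$.

\paragraph{If $\omega>K$, then (c) fails.}
By \eqref{eq:clique} and continuity, $\Delta<0$ at some full-support $q$. Let $L$ be proportional to $1+\one_{\{n\}}$, and consider the single task $\one_{\{\theta\ge1\}}$. Only the pair $(0,n)$ survives in \eqref{eq:pairs}, so $\cC<0$. This persists when $\eta\theta$ is added to the task, for small $\eta>0$. With one task, $\cC$ is the whole change in average pay.

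\paragraph{If $\omega\le K$, then (a) holds.}
Fix a full-support $q$, a monotone firm and an optimal assignment. Put $\tau\coloneqq q(0)+q(n)$ and $y_j\coloneqq q(j)/(1-\tau)$ for $j\in M$. For a cohort $t$ with endpoint $j$, and for any $e$,
\[
q\cdot x_t\le(1+\tau)(1+\varepsilon y_j),
\qquad
q\cdot z_e\ge\beta_e\varepsilon^2(1+\tau)\Bigl(1+\varepsilon\sum_{i\in e}y_i\Bigr),
\]
the latter because $1/\varepsilon\ge2(1+\varepsilon)$. Hence $\Delta\ge[\varepsilon^2\gamma-\Psi(y)]/(1+\tau)\ge0$ by \eqref{eq:clique}.

The entries of $x_t$ lie in $[1/2,2]$, and $x_t(i)x_t(k)\ge1/2$ for $i<k$. For $(i,k)\ne(0,n)$, we have $z_e(i)z_e(k)\le2\beta_e^2\varepsilon^3$, while $q\cdot z_e\ge\beta_e\varepsilon^2$. Therefore
\begin{equation}\label{eq:bounds}
\Delta_t(i,k)\ge\tfrac14,\qquad \Delta_t(0,n)\le2,\qquad \Delta_b(i,k)\ge\tfrac N4\ \text{ for $(i,k)\ne(0,n)$.}
\end{equation}
If $\tau\ge2\varepsilon$, then $q\cdot z_e\ge2\beta_e\varepsilon^2$, so $\Delta_b(0,n)\ge N-\sum_e\beta_e/2\ge0$. Every term in \eqref{eq:pairs} is then non-negative for increasing $L$, and we are done.

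So suppose that $\tau<2\varepsilon$. Then $1-\varepsilon\le q\cdot x_t\le1+3\varepsilon$, and the posteriors satisfy $q_b=q$ and
\begin{equation}\label{eq:post}
q_t(0)\le\tfrac23q(0),\qquad q_t(n)\ge\tfrac43q(n),\qquad |q_t(j)-q(j)|\le3\varepsilon q(j)\ \text{ for $j\in M$.}
\end{equation}
Optimality of $\ha_t$ at $q_t$ and of $\ha_b$ at $q$ implies that
\begin{equation}\label{eq:ic}
(\ha_t-\ha_b)\cdot(q_t-q)\ge0 .
\end{equation}
By linearity, it suffices to sign the right-hand side of \eqref{eq:pairs} with $L$ replaced by $\one_{\{\theta>u\}}$, where $0\le u\le m$. Write $o_s\coloneqq\ha_s(n)-\ha_s(0)$. Since $\Delta\ge0$, the pair $(0,n)$ contributes
\begin{equation}\label{eq:corner}
q(0)q(n)\Bigl[o_b\Delta-\sum_t(o_b-o_t)\Delta_t(0,n)\Bigr]\ge-2q(0)q(n)\sum_t(o_b-o_t)^+ .
\end{equation}
All other pairs contribute non-negatively by \eqref{eq:bounds}. We show that they cover this loss. Let $M_-\coloneqq\{j\in M:j\le u\}$ and $M_+\coloneqq M\setminus M_-$.

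\emph{Case 1: $q(M_-)\ge q(M_+)$.} Put $f_s\coloneqq\ha_s(n)-\ha_s$ and $Y_s\coloneqq\sum_{j\in M_-}q(j)f_s(j)$. Since $f_s$ is non-negative and decreasing, $\sum_{j\in M}q(j)f_s(j)\le2Y_s$. As $f_s(n)=0$ and $f_s(0)=o_s$, inequalities \eqref{eq:ic} and \eqref{eq:post} give
\[
(o_b-o_t)\,[q(0)-q_t(0)]\le\sum_{j\in M}[f_b(j)+f_t(j)]\,|q_t(j)-q(j)|\le6\varepsilon(Y_b+Y_t).
\]
Thus $q(0)(o_b-o_t)^+\le18\varepsilon(Y_b+Y_t)$, and \eqref{eq:corner} is at least $-36\varepsilon\,q(n)\sum_t(Y_b+Y_t)$. By \eqref{eq:bounds}, the pairs $(j,n)$ with $j\in M_-$ contribute at least
\[
\tfrac14q(n)\Bigl(NY_b+\sum_tY_t\Bigr)=\tfrac14q(n)\sum_t(Y_b+Y_t).
\]
Since $36\varepsilon<1/4$, the total is non-negative.

\emph{Case 2: $q(M_-)<q(M_+)$.} Put $f_s\coloneqq\ha_s-\ha_s(0)$ and $Y_s\coloneqq\sum_{j\in M_+}q(j)f_s(j)$. Now $f_s$ is non-negative and increasing, so again $\sum_{j\in M}q(j)f_s(j)\le2Y_s$. As $f_s(0)=0$ and $f_s(n)=o_s$, inequalities \eqref{eq:ic} and \eqref{eq:post} give $(o_b-o_t)[q_t(n)-q(n)]\le6\varepsilon(Y_b+Y_t)$. So \eqref{eq:corner} is at least $-36\varepsilon\,q(0)\sum_t(Y_b+Y_t)$. The pairs $(0,j)$ with $j\in M_+$ contribute at least $\frac14q(0)\sum_t(Y_b+Y_t)$, and the total is again non-negative. \qed

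\section{Proof of Theorem~\ref{th:lehmann}}

For part~(a), let $f$ be any positive increasing function on $\Theta$. Draw $\theta$ from $q$ and the signal $s$ from $\pi$, and define the random variables $w\coloneqq\max_{a\in A}q_s\cdot a$ and $\ell\coloneqq q_s\cdot f$. Define $w'$ and $\ell'$ in the same way from $\pi'$. We claim that
\begin{equation}\label{eq:prod}
\E[\ell w]\le\E[\ell'w'].
\end{equation}

Applied to $A\cup\{c\}$ and $\{f,c\}$, the hypothesis says that $\E\max\{w',c\}\ge\E\max\{w,c\}$ and $\E\max\{\ell',c\}\ge\E\max\{\ell,c\}$ for every $c\in\R$. The quantile function $Q_X$ of a finitely supported random variable $X$ satisfies $\int_u^1Q_X=\min_c\{\E\max\{X,c\}-uc\}$. Therefore
\[
\int_u^1Q_{w'}\ge\int_u^1Q_w\quad\text{and}\quad\int_u^1Q_{\ell'}\ge\int_u^1Q_\ell\qquad\text{for all $u\in[0,1]$.}
\]
The second inequality is an equality at $u=0$, because $\E\ell=\E\ell'=q\cdot f$. Hence
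\[
\E[\ell w]\le\int_0^1Q_\ell Q_w\le\int_0^1Q_\ell Q_{w'}\le\int_0^1Q_{\ell'}Q_{w'}=\E[\ell'w'].
\]
The first step is the rearrangement inequality. The second holds because $Q_\ell$ is almost everywhere a non-negative combination of indicators $\one_{(u,1]}$. The third holds because $Q_{w'}$ is such a combination plus a constant. For the last, MLR makes $q_{s'}$ first-order stochastically increasing in $s'$, so $\ell'$ and $w'$ are both increasing in $s'$. This proves \eqref{eq:prod}.

If $p\LR q$, take $f=L$. Since $q_s\cdot L=\mu_p(s)/\mu_q(s)$, the two sides of \eqref{eq:prod} are $W_A(p,q,\pi)$ and $W_A(p,q,\pi')$. If $q\LR p$ and $A=\{a\}$, take $f=k-L$ for a constant $k>\max L$. The two sides are then $k\,q\cdot a-W_A(p,q,\pi)$ and $k\,q\cdot a-W_A(p,q,\pi')$, which gives the reverse inequality.

For part~(b), the firms $A\cup\{c\}$ and $\{a,c\}$ are supermodular, with $c$ listed first. It is therefore enough to prove that $W_B(q,q,\pi')\ge W_B(q,q,\pi)$ for every supermodular firm $B=\{a_1,\dots,a_K\}$. This is a standard fact (Lehmann, 1988; Athey and Levin, 2018), and we include the short argument.

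Since $\pi$ is MLR, $q_s\cdot a_l$ has increasing differences in $(s,l)$, so the largest optimal index is increasing in $s$. Thus there are cutoffs $x_1\le\dots\le x_{K-1}$ such that, almost surely, this index exceeds $l$ exactly when the smoothed signal exceeds $x_l$. By continuity, choose $x'_1\le\dots\le x'_{K-1}$ so that
\[
\delta_l(\theta)\coloneqq F(x_l|\theta)-F'(x'_l|\theta)=F'\bigl(T(x_l,\theta)\big|\theta\bigr)-F'(x'_l|\theta)
\]
has mean zero under $q$ for each $l$. The function $\delta_l$ is non-positive on the lower set $\{\theta:T(x_l,\theta)\le x'_l\}$ and non-negative on its complement. Using the cutoffs $x'_l$ under $\pi'$ changes expected output by
\[
\sum_{l=1}^{K-1}\sum_{\theta\in\Theta}q(\theta)\,\delta_l(\theta)\,[a_{l+1}(\theta)-a_l(\theta)] .
\]
Each inner sum is non-negative, because $a_{l+1}-a_l$ is increasing and $\delta_l$ has mean zero and changes sign at most once, from negative to positive. An optimal assignment under $\pi'$ does at least as well as this randomized one. \qed

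\end{appendices}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Aigner, D. J., and Cain, G. G. (1977). Statistical theories of discrimination in labor markets. \emph{Industrial and Labor Relations Review}, 30, 175--187.
\item Alonso, R., and C\^amara, O. (2016). Bayesian persuasion with heterogeneous priors. \emph{Journal of Economic Theory}, 165, 672--706.
\item Athey, S., and Levin, J. (2018). The value of information in monotone decision problems. \emph{Research in Economics}, 72, 101--116.
\item Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics}, 24, 265--272.
\item Chambers, C. P., and Echenique, F. (2021). A characterisation of `Phelpsian' statistical discrimination. \emph{Economic Journal}, 131, 2018--2032.
\item Derumigny, A., and Schmidt-Hieber, J. (2023). Codivergences and information matrices. arXiv:2303.08122.
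\item Escud\'e, M., Onuchic, P., Sinander, L., and Valenzuela-Stookey, Q. (2026). Misperception and informativeness in statistical discrimination. arXiv:2508.20053, version of 18 June 2026.
\item Fortuin, C. M., Kasteleyn, P. W., and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. \emph{Communications in Mathematical Physics}, 22, 89--103.
\item Francetich, A., and Kreps, D. (2014). Bayesian inference does not lead you astray\dots\ on average. \emph{Economics Letters}, 125, 444--446.
\item Hart, S., and Rinott, Y. (2020). Posterior probabilities: Dominance and optimism. \emph{Economics Letters}, 194. arXiv:2209.11601.
\item Karp, R. M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103. Plenum.
\item Kartik, N., Lee, F. X., and Suen, W. (2021). Information validates the prior: A theorem on Bayesian updating and applications. \emph{American Economic Review: Insights}, 3, 165--182.
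\item Lehmann, E. L. (1988). Comparing location experiments. \emph{Annals of Statistics}, 16, 521--533.
\item Motzkin, T. S., and Straus, E. G. (1965). Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canadian Journal of Mathematics}, 17, 533--540.
\item Phelps, E. S. (1972). The statistical theory of racism and sexism. \emph{American Economic Review}, 62, 659--661.
\item Quah, J. K.-H., and Strulovici, B. (2009). Comparative statics, informativeness, and the interval dominance order. \emph{Econometrica}, 77, 1949--1992.
\item Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics}, 16, 191--200.
\end{list}

\end{document}
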